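\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\def\C{\mathbb C}
\def\W{\mathcal W}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\D{\mathcal D}

\begin{document}

\title[A short proof of an equisingularity criterion]{A short proof of the equisingularity criterion for maps from a surface to the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a one-parameter family of $\mathscr A$-finite germs from two-dimensional ICIS to the plane. Nu\~no-Ballesteros, Or\'efice-Okamoto and Tomazella characterized its Whitney equisingularity by the constancy of four invariants. We derive their theorem by counting the critical points of a single function, which also shows that one of the four invariants is redundant. We give short proofs of their two formulas for cusps and double folds, and of their application to Zariski equisingularity.
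\end{abstract}

\maketitle

\section{Introduction}

Consider a germ $f:(X,0)\to(\C^2,0)$ with isolated instability, whose source is a two-dimensional isolated complete intersection singularity (ICIS). Write $m$ for its degree, $S$ for its singular locus and $\Delta=f(S)$ for its discriminant. The numbers $c$ of cusps and $d$ of double folds of a stabilization satisfy
$$
\mu(\Delta)=\mu(S)+2c+2d,\qquad c+\mu(X)=\mu(S)+m-2.
$$
For $X=\C^2$ this goes back to Rieger \cite{R} and to Gaffney and Mond \cite{GM}, and in that case $\mu(\Delta)$ alone governs Whitney equisingularity \cite{G}. The general formulas are due to Nu\~no-Ballesteros, Or\'efice-Okamoto and Tomazella \cite{NOT}. Their main theorem \cite[Theorem 4.6]{NOT} says that two conditions on a family $f_t:(X_t,0)\to(\C^2,0)$ are equivalent:
\begin{enumerate}
\item the family is Whitney equisingular;
\item $\mu(X_t)$, $m_1(X_t)$, $\mu(\Delta_t)$ and $m_0(f_t^{-1}(\Delta_t))$ are constant.
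\end{enumerate}
Here $m_0$ is the multiplicity and $m_1$ is the first polar multiplicity.

The purpose of this note is to simplify the proof. The one in \cite{NOT}, which is the only one we know, combines Gaffney's criterion for families of ICIS \cite{G} with Thom's second isotopy lemma, Fitting ideals and the equisingularity theory of maps between curves \cite{NT}. The Milnor number of $f^{-1}(\Delta)$ is obtained there from a stabilization. We keep only Gaffney's criterion, and argue as follows. If $\mu(\Delta_t)$ is constant, a general linear form $u$ has no critical point on $\Delta_t\setminus\{0\}$. Hence, away from $f_t^{-1}(0)$, the function $u\circ f_t$ has none on $X_t$ or on $f_t^{-1}(\Delta_t)$. The L\^e--Greuel formula then gives $f_t^{-1}(0)=\{0\}$, a point left implicit in \cite[Lemma 4.4]{NOT}, and the constancy of both Milnor numbers. In particular, $\mu(X_t)$ can be deleted from (2).

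So that no difficulty is left inside a citation, we also prove Gaffney's criterion (Proposition \ref{crit}). Its hypersurface case is due to Teissier \cite{T1} and to Brian\c con and Speder \cite{BS2}. Our argument for it is a one-parameter version of the conormal method of \cite{T3,HMS,LT}, and the method belongs to those authors. A reader who grants the criterion, as \cite{NOT} does, needs only Lemmas \ref{count} and \ref{fold} and Section \ref{main}.

The two formulas play no role in that proof. We obtain them by integrating the local degree with respect to the Euler characteristic, a device found in \cite{V}. In the last section we recover the comparison of Zariski and Whitney equisingularity in \cite{NOT}, without using Speder's theorem that the first implies the second. For surfaces in $\C^3$ this comparison goes back to Brian\c con, Speder and Henry; see \cite{BH} and the recent extension \cite{PP}.

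\section{Families of ICIS}

A \emph{family of ICIS} of dimension $r$ is a germ $\W\subset(\C\times\C^n,0)$, given by $n-r$ equations $\phi(t,x)=0$, whose fibre $W_0$ is an ICIS of dimension $r$. It is Cohen--Macaulay. If $r\ge1$, both $\W$ and its fibres $W_t$ are reduced. If $r=0$, the total length of $W_t$ is independent of $t$, and $\mu$ means the local length minus one. Representatives are shrunk freely, and invariants are taken at the origin unless another point is named.

Let $r\ge1$ and let $g:(\W,0)\to(\C,0)$ have an isolated singularity on $W_0$. We denote by $\Gamma(\W,g)$ the subspace of $\W$ defined by the maximal minors of $\partial(\phi,g)/\partial x$. Its points are the \emph{critical points} of the functions $g_t$ on $W_t$; they include the singular points of $W_t$. We use four classical facts. General references for the first two are \cite{Gr,Lo}.

\begin{enumerate}
\item[(A)] (L\^e--Greuel \cite{Le2,Gr}) At a zero $p$ of $g_t$, the fibre of $\Gamma(\W,g)$ has length $\mu(W_t,p)+\mu(W_t\cap g_t^{-1}(0),p)$. The total length of this fibre is independent of $t$, because $\Gamma(\W,g)$ is determinantal, hence a Cohen--Macaulay curve or empty.
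\item[(B)] (Semicontinuity) $\sum_{p\in W_t}\mu(W_t,p)\le\mu(W_0)$.
\item[(C)] A $\mu$-constant family of reduced plane curve germs has constant multiplicity \cite{LR,T2}.
\item[(D)] Let $X$ be a two-dimensional ICIS and $(p_1,p_2)$ a generic linear projection. By definition, $m_1(X)$ is the multiplicity of the critical curve of this projection on $X$. The hyperplane $p_1=0$ is transverse to that curve \cite{T3}, so (A) gives
$$m_1(X)=\mu(X\cap p_1^{-1}(0))+m_0(X)-1.$$
\end{enumerate}

For the rest of this section, $r\ge1$ and $\W$ contains $T=\C\times\{0\}$. The next observation is standard; compare \cite[Section 5]{GK}.

\begin{lem}\label{count}
Suppose that $g$ vanishes on $T$. Then $\Gamma(\W,g)\subset T$ as sets if and only if $\mu(W_t)$ and $\mu(W_t\cap g_t^{-1}(0))$ are constant.
\end{lem}

\begin{proof}
By (A), the inclusion means that the sum of the two numbers is constant. By (B), neither can exceed its value at $t=0$.
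\end{proof}

The family $\W$ is \emph{Whitney equisingular} if every $W_t\setminus\{0\}$ is smooth and $(\W\setminus T,T)$ satisfies Whitney's conditions (a) and (b). Let $\mu^*(W_t)$ be the list of Milnor numbers of the generic linear sections of $W_t$ of codimensions $0,\dots,r$. Its last entry is $m_0(W_t)-1$. By (B), each entry is the least value among sections of that codimension, and is upper semicontinuous in $t$. Thus constancy of $\mu^*$ means constancy of $\mu$ and $m_0$ for curves and, by (D), of $\mu$ and $m_1$ for surfaces.

\begin{prop}[Gaffney \cite{G}]\label{crit}
The family $\W$ is Whitney equisingular if and only if $\mu^*(W_t)$ is constant.
\end{prop}

\begin{proof}
We may assume $r<n$.

\emph{Step 1: critical loci.} Given linear coordinates, generic for $W_0$, put $\W^k=\W\cap\{x_1=\dots=x_k=0\}$. Let $\Gamma_k=\Gamma(\W^k,x_{k+1})$ for $k<r$, and $\Gamma_r=\W^r$. By Lemma \ref{count} and conservation of length, the inclusion of germs
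\begin{equation}\label{incl}
\Gamma_0\cup\dots\cup\Gamma_r\subset T
\end{equation}
holds exactly when all the $\mu(W^k_t)$ are constant. If $\mu^*$ is constant, they are, since $\mu(W_t^k)$ lies between the generic values for $W_t$ and for $W_0$. Otherwise choose $t_j\to0$ with $\mu^*(W_{t_j})\ne\mu^*(W_0)$. Almost all coordinates are generic for all the $W_{t_j}$, and for those \eqref{incl} fails. Hence $\mu^*$ is constant if and only if \eqref{incl} holds for almost all coordinates. In particular, both conditions in the statement make $W_t\setminus\{0\}$ smooth, and we now assume this.

Let $Q=\mathbb P^{n-1}\times\check{\mathbb P}^{n-1}$. The points $(t,x,[x],[\xi])\in\W\times Q$ with $x\neq0$ and $\xi|_{T_xW_t}=0$ form a manifold of dimension $n$. Let $Z$ be the normalization of its closure. It is proper over $\W$, and the preimage $E$ of $T$ is a hypersurface. Call a component of $E$ \emph{vertical} if $t$ vanishes identically on it. After shrinking, $t$ is nonconstant on the other components. We show that each condition in the statement is equivalent to the absence of vertical components.

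\emph{Step 2: constancy of $\mu^*$.} Let $\Lambda\subset Q$ be the union of the sets
$$
\Lambda_k=\{([y],[\xi]):y_1=\dots=y_k=\xi_{k+2}=\dots=\xi_n=0\},\qquad 0\le k<n.
$$
It is the zero set of $n-1$ bilinear forms, namely the coefficients of $1,z,\dots,z^{n-2}$ in $(\sum y_iz^{i-1})(\sum\xi_jz^{n-j})$. Its preimage $Z_\Lambda\subset Z$ therefore has no isolated points. The image of $Z_\Lambda\setminus E$ in $\W$ is $\bigcup_k\Gamma_k\setminus T$.

The group $GL_n$ has two orbits on $Q$, given by $\xi\cdot y\ne0$ and $\xi\cdot y=0$. The set $\Lambda$ has codimension $n-1$ in both, since $\xi\cdot y=\xi_{k+1}y_{k+1}$ on $\Lambda_k$. By the dimension count for general translates \cite{K}, a given analytic set $A\subset Z$ satisfies $\dim(A\cap Z_\Lambda)\le\dim A-(n-1)$ for almost all coordinates.

Taking $A=E$, we find that $Z_\Lambda\setminus E$ is dense in $Z_\Lambda$. So \eqref{incl} holds if and only if $Z_\Lambda$ misses $E_0=E\cap\{t=0\}$. If there is no vertical component, then $\dim E_0\le n-2$, and $Z_\Lambda$ misses $E_0$ by the same count. A vertical component, on the other hand, maps finitely onto a projective subvariety of $Q$ of dimension $n-1$, on which any $n-1$ bilinear forms have a common zero.

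\emph{Step 3: the Whitney conditions.} Locally on $Z$, represent the map to $Q$ by nowhere vanishing holomorphic vectors $y,\xi$. Off $E$ there is a unique holomorphic function $\tau$ such that $(\tau,\xi)$ is conormal to $\W$. Thus, as a $1$-form on $Z\setminus E$,
\begin{equation}\label{form}
\tau\,dt+\xi\cdot dx=0 .
\end{equation}
Every tangent hyperplane of $\W\setminus T$ arises in this way. Given (a), it suffices to test (b) on the secants from $(t,0)$ to $(t,x)$. So the Whitney conditions say that, at every point of $E$,
\begin{equation}\label{wh}
\tau\to0\quad\text{and}\quad\xi\cdot y=0 .
\end{equation}
Near a general point of a component $V$ of $E$, the space $Z$ is smooth and $E=\{s=0\}$ for a coordinate $s$. After rescaling $y$, we have $x=s^ay$ with $a\ge1$.

Suppose that no component is vertical. At such a general point we can include both $t$ and $s$ in a coordinate system. Evaluating \eqref{form} on $\partial_t$ and $\partial_s$ gives
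$$
\tau=-s^a\,\xi\cdot\partial_ty,\qquad a\,\xi\cdot y=-s\,\xi\cdot\partial_sy .
$$
Hence $\tau$ is holomorphic outside codimension two, and so everywhere, as $Z$ is normal. Both $\tau$ and $\xi\cdot y$ vanish on a dense subset of $E$, which proves \eqref{wh}.

Conversely, suppose that \eqref{wh} holds and that $V$ is vertical. At a general point of $V$, choose $s$ so that $t$ is a power of $s$. By \eqref{form}, the form $\xi\cdot dy$ vanishes on the nonzero levels of $s$, and by continuity on $V$. Since also $\xi\cdot y=0$ on $V$, the form $\sum\xi_i\,dy_i$ of $\C^{2n}$ pulls back to zero under
$$
(\alpha,\beta,v)\mapsto(\alpha y(v),\beta\xi(v)),\qquad \alpha,\beta\in\C^*,\ v\in V.
$$
This map has generic rank $n+1$, because $V\to Q$ is finite. That is impossible, since the symplectic form $\sum d\xi_i\wedge dy_i$ vanishes on no subspace of dimension greater than $n$.
\end{proof}

\section{Maps to the plane and their discriminants}

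Let $f:(X,0)\to(\C^2,0)$ be an $\mathscr A$-finite germ on a two-dimensional ICIS. We use this hypothesis in its geometric form \cite{MM}: $f$ is finite, and stable over a punctured neighbourhood of $0$. We exclude the trivial case of an isomorphism. The curves $S$, $\Delta$ and $Y=f^{-1}(\Delta)$ carry their reduced structures. The stable singularities are folds, cusps and double folds \cite{W}, and the last two give singular points of $\Delta$. So, in a small representative, each fibre over $\Delta\setminus\{0\}$ consists of one fold point and of regular points.

An \emph{unfolding} of $f$ is a germ $F:(\X,0)\to(\C^3,0)$, $F(t,x)=(t,f_t(x))$, where $\X=\{\phi=0\}$ is a family of ICIS, $X_0=X$ and $f_0=f$. We take a finite representative. Let $\mathcal S\subset\X$ be defined by $J=\det\partial(\phi,f_t)/\partial x$. Put $\D=F(\mathcal S)$ and $\Y=F^{-1}(\D)$, both reduced, and write $S_t$, $D_t$, $Y_t$ for the fibres.

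\begin{lem}\label{fold}
The spaces $\mathcal S$, $\D$, $\Y$ are families of ICIS with special fibres $S$, $\Delta$, $Y$. If $D_t$ is smooth at $q$, then $X_t$ is smooth along $f_t^{-1}(q)$, and this set consists of one fold point and of regular points.
\end{lem}

\begin{proof}
Let $H$ be a reduced equation of $\D$. Near a point of $S\setminus\{0\}$, the unfolding has the form $(t,a,b)\mapsto(t,a,b^2)$. There $J=b$ and $H\circ F=b^2$ up to units, and $\D$ is smooth and transverse to $t=0$ at the image point. This proves the first assertion for $\mathcal S$ and $\D$. In particular $\mathcal S$ is reduced, so $G=(H\circ F)/J$ is holomorphic.

Every component of the surface $\mathcal S$ contains a branch of $S$. The normal form therefore shows that $G$ vanishes on $\mathcal S$ and that $\mathcal S\to\D$ is bimeromorphic. Thus the zero set of $G$ is $\Y$. As $G|_X$ vanishes to first order along $Y\setminus\{0\}$, the assertion for $\Y$ follows.

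A finite bimeromorphic map is an isomorphism over the smooth points of its target. Hence $S_t$ has just one point $p$ over $q$, and $f_t:(S_t,p)\to(D_t,q)$ is an isomorphism. The smooth curve $(S_t,p)$ is cut out of the surface $X_t$ by the single equation $J$. So $X_t$ is smooth at $p$, the function $J$ has nonzero differential on it, and $f_t|_{S_t}$ is an immersion. This is the definition of a fold.
\end{proof}

The next theorem contains \cite[Theorems 3.4 and 3.7]{NOT}. It is used only in Section \ref{zar}.

\begin{thm}\label{formulas}
Let $F$ be a stabilization of $f$, so that for small $t\ne0$ the surface $X_t$ is smooth and $f_t$ is stable, with $c$ cusps and $d$ double folds. If $f$ has degree $m$, then
$$
\mu(\Delta)=\mu(S)+2c+2d,\qquad c+\mu(X)=\mu(S)+m-2.
$$
\end{thm}

\begin{proof}
Work over a small closed ball $B\subset\C^2$, and then take $t\neq 0$ small. Since $\|f\|^2$ may replace the distance function in the Milnor fibration \cite[Chapter 2]{Lo}, the smooth spaces $X_t$ and $S_t$ are Milnor fibres of $X$ and $S$. Thus $\chi(X_t)=1+\mu(X)$ and $\chi(S_t)=1-\mu(S)$.

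The curve $D_t$ is $S_t$ with $d$ pairs of points identified. Smoothing its cusps and nodes lowers $\chi$ by $2c+d$ and produces the Milnor fibre of $\Delta$. So $1-\mu(\Delta)=\chi(S_t)-d-(2c+d)$, which is the first formula.

The local degree of $f_t$ is $1$ at regular points, $2$ at folds and $3$ at cusps, and it adds up to $m$ on each fibre. Triangulate $B$ compatibly with $D_t$ and its singular points, and lift the open cells to $X_t$. Counting the lifted cells with sign $(-1)^{\dim}$, weighted by the local degree, gives
$$\chi(X_t)+\chi(S_t)+c=m\chi(B)=m.$$
This is the second formula.
\end{proof}

\section{Equisingularity of unfoldings}\label{main}

Now let $F$ preserve the origin: $T\subset\X$ and $F(T)=T'=\C\times\{0\}$. We also take $T'\subset\D$, as the stratification below presupposes. Write $\Delta_t$ for the discriminant of the germ of $f_t$ at $0$. It is a union of branches of $(D_t,0)$. The following notions are those of \cite{NOT}.

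\begin{defi}
The unfolding $F$ is \emph{excellent} if, in some representative and for all $t$, we have $f_t^{-1}(0)=\{0\}$, the surface $X_t\setminus\{0\}$ is smooth, and the singularities of $f_t$ on it are folds with distinct images. It is \emph{Whitney equisingular} if, in addition,
$$
\{\X\setminus\Y,\ \Y\setminus T,\ T\}\quad\text{and}\quad\{\C^3\setminus\D,\ \D\setminus T',\ T'\}
$$
are Whitney stratifications for which $F$ satisfies Thom's condition.
\end{defi}

The equality $f_t^{-1}(0)=\{0\}$ in the next proof is a non-splitting statement, of the kind studied in \cite{Le1,CNOT}. Here it comes from a direct count.

\begin{prop}\label{key}
If $\mu(\Delta_t)$ or $\mu(D_t)$ is constant, then $F$ is excellent and $\mu(X_t)$, $\mu(S_t)$, $\mu(Y_t)$ are constant.
\end{prop}

\begin{proof}
Adding branches to a plane curve increases its Milnor number, so $\mu(\Delta_t)\le\mu(D_t)\le\mu(\Delta)$. In either case, then, $\mu(D_t)$ is constant, and so is $m_0(D_t)$ by (C). Let $u$ be a linear form on $\C^2$ whose kernel $L$ is transverse to $\Delta$. The intersection numbers satisfy
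$$
m_0(D_t)\le(D_t\cdot L)_0\le\sum_q(D_t\cdot L)_q=m_0(\Delta),
$$
so equality holds throughout. Hence $u$ has no zero on $D_t\setminus\{0\}$ and, by Lemma \ref{count}, no critical point there. In particular $D_t\setminus\{0\}$ is smooth.

Put $g_t=u\circ f_t$. By Lemma \ref{fold}, outside $f_t^{-1}(0)$ the surface $X_t$ is smooth and the singularities of $f_t$ are folds with distinct images. There $f_t$ maps $Y_t$ and $S_t$ locally isomorphically to $D_t$, and $X_t\setminus S_t$ locally isomorphically to $\C^2$. Consequently:
\begin{itemize}
\item[$(*)$] outside $f_t^{-1}(0)$, the function $g_t$ has no zero on $Y_t$ and no critical point on $Y_t$, $S_t$ or $X_t$.
\end{itemize}
(At a fold point, $g_t$ is a submersion on $X_t$ because it is one on $S_t$.)

On the curve $Y_t$, subtract the length of the zero scheme of $g_t$ from the length of its critical scheme. The result is independent of $t$. By $(*)$, only points $p\in f_t^{-1}(0)$ contribute, and by (A) each contributes $\mu(Y_t,p)-1$. Using (B), we obtain
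$$
\mu(Y)-1=\sum_{p\in f_t^{-1}(0)}\bigl(\mu(Y_t,p)-1\bigr)\le\mu(Y)-\#f_t^{-1}(0).
$$
Therefore $f_t^{-1}(0)=\{0\}$, so $F$ is excellent and $T\subset\mathcal S$. Now $(*)$ and Lemma \ref{count} give the constancy of the three Milnor numbers.
\end{proof}

\begin{thm}\label{we}
For an unfolding $F$ as above of an $\mathscr A$-finite germ on a two-dimensional ICIS, the following are equivalent:
\begin{enumerate}
\item $F$ is Whitney equisingular;
\item $\mu(X_t)$, $m_1(X_t)$, $\mu(\Delta_t)$ and $m_0(f_t^{-1}(\Delta_t))$ are constant;
\item $m_1(X_t)$, $\mu(\Delta_t)$ and $m_0(f_t^{-1}(\Delta_t))$ are constant.
\end{enumerate}
\end{thm}

\begin{proof}
Each condition makes $F$ excellent, by definition or by Proposition \ref{key}, so we assume that it is. Then $D_t=\Delta_t$ and $Y_t=f_t^{-1}(\Delta_t)$ as germs at $0$.

The map $F$ sends each stratum locally isomorphically to a stratum, so Thom's condition is vacuous. The two largest strata are open and dense in the manifolds $\X\setminus T$ and $\C^3$. Hence the only Whitney conditions that can fail are those of $(\X\setminus T,T)$, $(\Y\setminus T,T)$ and $(\D\setminus T',T')$. By Proposition \ref{crit}, condition (1) thus amounts to the constancy of
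$$
\mu(X_t),\ m_1(X_t);\qquad \mu(Y_t),\ m_0(Y_t);\qquad \mu(\Delta_t),\ m_0(\Delta_t).
$$
This gives $(1)\Rightarrow(2)\Rightarrow(3)$. Under (3), the numbers $\mu(X_t)$ and $\mu(Y_t)$ are constant by Proposition \ref{key}, and $m_0(\Delta_t)$ is constant by (C). So (1) holds.
\end{proof}

\begin{ex}
One cannot delete $m_1(X_t)$ as well. The family $X_t$ given by $z^5+ty^6z+y^7x+x^{15}=0$, with weights $(1,2,3)$ for $(x,y,z)$, is not Whitney equisingular \cite{BS1}. The projection $f_t=(y,z)$ is $\mathscr A$-finite, since its discriminant
$$15^{15}(z^5+ty^6z)^{14}+14^{14}y^{105}=0$$
is reduced for small $t$. This curve has fixed weights and degree, so $\mu(\Delta_t)$ is constant. The curve $Y$ meets $x=0$ only at the origin, and by weighted homogeneity so does $Y_t$. The branches of $Y_t$ therefore have the form $s\mapsto(s,as^2,bs^3)$. Hence $m_0(Y_t)$ is the total length of $Y_t\cap\{x=0\}$, which is constant.
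\end{ex}

\section{Application: generic projections}\label{zar}

Let $\X\supset T$ be a family of two-dimensional ICIS, with $X_0$ singular (the smooth case is trivial). Consider $F(t,x)=(t,p_t(x))$, where each $p_t$ is a linear projection to $\C^2$ that is generic for $X_t$. Write $c(X_t)$ and $d(X_t)$ for the numbers $c$ and $d$ of the germ $p_t|_{X_t}$. In the form used in \cite[Section 5]{NOT}, \emph{Zariski equisingularity} of $\X$ means that the discriminant $\D$ of such an $F$ is Whitney equisingular along $T'$. We recover \cite[Theorem 5.5]{NOT}.

\begin{thm}
The family $\X$ is Zariski equisingular precisely when it is Whitney equisingular with $c(X_t)$ and $d(X_t)$ constant.
\end{thm}

\begin{proof}
Suppose that $\D$ is Whitney equisingular. Then $\mu(D_t)$ and $m_0(D_t)$ are constant by Proposition \ref{crit}. By Proposition \ref{key}, so are $\mu(X_t)$ and $\mu(S_t)$, and $F^{-1}(T')=T$. Hence $\Delta_t=D_t$ and the local degree $m$ is constant. Theorem \ref{formulas} now shows that $c(X_t)$ and $d(X_t)$ are constant. Since $S_t\to\Delta_t$ is bimeromorphic, the transversality in (D) gives $m_1(X_t)=m_0(\Delta_t)$. So $\X$ is Whitney equisingular by Proposition \ref{crit}.

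For the converse, a generic projection has degree $m_0(X_t)$, and Theorem \ref{formulas} gives
$$
\mu(\Delta_t)=\mu(X_t)-m_0(X_t)+3c(X_t)+2d(X_t)+2 .
$$
The right side is constant by the hypothesis and Proposition \ref{crit}. Thus $D_t=\Delta_t$ by Proposition \ref{key}, and $\D$ is Whitney equisingular by (C) and Proposition \ref{crit}.
\end{proof}

\end{document}
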